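\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Reduced distance at singular base points]{Convergence of Perelman's reduced distance at singular base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Perelman's reduced distance and reduced volume converge along every convergent noncollapsed sequence of closed Ricci flows, with no curvature assumption, even when the base points tend to a singular point. The limits are computed from curves in the regular part. We also show that each point of the singular time-slice of a closed Ricci flow has exactly one reduced distance, and is determined by it.
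\end{abstract}

\maketitle

\section{Introduction}

A monotone quantity is most useful in singularity analysis when it survives the passage to a limit space and can be centered at a singular point of that space. This is true of the volume ratio of noncollapsed manifolds with a lower Ricci bound, and of Huisken's Gaussian area for the mean curvature flow. In both cases the quantity can be computed on the limit itself, without reference to the approximating sequence.

Perelman \cite{P} found two monotone quantities for the Ricci flow, the entropy and the reduced volume. The behavior of the first under limits is well understood. Bamler \cite{Bam20a,Bam20b,Bam20c} showed that a noncollapsed sequence of Ricci flows subconverges to a limit which is smooth outside a set of codimension four. He also proved \cite[Theorem 2.10]{Bam20c} that the pointed Nash entropy satisfies
\[
\cN_{p_i}(\tau)\longrightarrow\cN_z(\tau)\quad\text{whenever}\quad p_i\to z,
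\]
whether $z$ is regular or singular. Fang and Li \cite{FL} realized such limits as Gromov--Hausdorff limits for a space-time distance $d^*$, defined by conjugate heat kernels.

The corresponding results for the reduced distance need additional hypotheses. Reduced distances based at a singular time were constructed by Hamilton and \v{S}e\v{s}um \cite{HS} for the K\"ahler--Ricci flow, by Naber \cite{N} for Type I flows, and by Enders \cite{E} under the condition
\[
|\Rm|\le C(T-t)^{-a},\qquad a<\tfrac32 .
\]
The functions of Naber and Enders are subsequential limits. To deal with their possible non-uniqueness, Enders, M\"uller and Topping \cite{EMT} and Gianniotis \cite{G} minimize over all choices. Mantegazza and M\"uller \cite{MM} pointed out the lack of such a theory for Type II singularities. For sequences of flows, Chen and Wang \cite{CW} proved the convergence of the reduced distance, with singular base points allowed, in their theory of K\"ahler--Ricci flows with bounded scalar curvature. Cheng and Zhang \cite{CZ} identified its limit when the reduced volumes tend to $1$, in which case the limit flow is Euclidean.

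In this article we treat arbitrary noncollapsed limits. Let $Z$ be such a limit, with time function $\ft$ and regular part $\cR$, and let $z\in Z$. Let $\cR^z$ be the part of $\cR$ on which the conjugate heat kernel of $z$ is positive. For $q\in\cR^z$, let $L_z(q)$ be the infimum of the $\cL$-lengths of curves \emph{in $\cR$} that start at $q$ and tend to $z$. The associated reduced volume at time $s$ is denoted by $V_z(s)$. Section 2 gives the precise definitions.

\begin{Theorem}\label{thm:main}
Let $Z$ be a noncollapsed limit of closed Ricci flows, with convergence maps $\phi_i$. Let $z\in Z$ be any point and let $p_i\to z$. Then the following hold, where $s$ is any non-initial time of $Z$ with $s<\ft(z)$.
\begin{enumerate}[(1)]
\item $L_{p_i}\circ\phi_i\to L_z$ locally uniformly on $\cR^z$, and $L_z$ is locally Lipschitz.
\item For almost every $q$ in the time-$s$ slice of $\cR^z$, the infimum $L_z(q)$ is attained by a curve in $\cR$.
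\item $V_{p_i}(s)\to V_z(s)$. In particular, $V_z$ is nondecreasing in $s$ and takes values in $(0,1]$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
No further subsequence is taken, and the limits depend only on $(Z,z)$. The base point is arbitrary but the end point is regular. We make no claim about singular end points.
\end{Remark}

Let us explain where the difficulty lies. Under a curvature bound, one compares the reduced distances of two nearby base points by joining them with a short curve of small $\cL$-length. In general, points that are close for $d^*$ are only known to have similar conjugate heat kernels. This gives no curve between them, and no bound for the curvature near either one.

We therefore change the base point for a whole family of $\cL$-geodesics at once. Let $p$ and $p'$ be close, and consider the minimizers that join $p$ to a set of definite reduced volume.
\begin{enumerate}[(1)]
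\item Shortly before the time of $p$, these minimizers fill a set of definite mass for the conjugate heat kernel of $p$.
\item The same set has definite mass for the conjugate heat kernel of $p'$.
\item The reduced distance from $p'$ has mean at most $n/2$ for its own kernel. Hence at least one of the minimizers can be joined to $p'$ at small cost.
\end{enumerate}
This argument uses neither an upper curvature bound nor noncollapsing, and it gives the following estimate.

\begin{Theorem}\label{thm:holder}
Let $(M^n,g_t)_{t\in I}$ be a closed Ricci flow with $R\ge -A$, where $A\ge1$. Let $p,p'\in M\times I$ and $s\in I$, and suppose that $\ft(p)-s$ and $\ft(p')-s$ lie in $[A^{-1},A]$. Then
\[
|V_p(s)-V_{p'}(s)|\le C(n,A)\,d^*(p,p')^{1/2}.
\]
\end{Theorem}

The same argument yields the upper bound for $\lim L_{p_i}$ in Theorem \ref{thm:main}. For the lower bound we show that most minimizers avoid the region of high curvature. This second step follows an idea of Cheeger and Colding \cite{CC}, which was adapted to $\cL$-geodesics under scalar curvature bounds in \cite{CW,Bam18,LTZ}. Minimizing $\cL$-geodesics of the approximating flows are also used by Li and Wang \cite{LW} in their study of tangent flows.

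We close the introduction with a consequence for finite-time singularities of any type. The limits of conjugate heat kernels that appear in it are the points of Bamler's singular time-slice \cite{Bam20c}.

\begin{Corollary}\label{cor:singular}
Let $(M^n,g_t)_{t\in[0,T)}$, $T<\infty$, be a closed Ricci flow.
\begin{enumerate}[(1)]
\item Let $\ft(p_i)\to T$. The reduced distances $\ell_{p_i}$ converge locally uniformly on $M\times(0,T)$ if and only if the conjugate heat kernels $K_{p_i}$ do. Each of the two limits determines the other, independently of the sequence.
\item Suppose that a point $x\in M$ satisfies $R(x,t)\le C(T-t)^{-a}$ for some $a<2$. Then $\ell_{x,t}$ converges locally uniformly as $t\to T$.
\end{enumerate}
\end{Corollary}

Thus Perelman's $\cL$-geometry and the heat kernel define the same singular time-slice, and each of its points has a canonical monotone reduced volume. By (2), on closed manifolds the limits along a fixed point $x$ in \cite{E,N,EMT} do not depend on any choice.

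\section{Preliminaries}

\subsection{Definitions}

Every Ricci flow $(M^n,g_t)_{t\in I}$ in this article is defined on a closed connected manifold, and we always use forward time. For $p=(x,t)$ we write $\ft(p)=t$. If $q=(y,s)$ and $s<t$, we set
\begin{equation}\label{eq:L}
L_p(q)=\inf_\gamma\cL(\gamma),\qquad
\cL(\gamma)=\int_s^t\sqrt{t-u}\,\Big(R(\gamma(u),u)+|\gamma'(u)|_{g_u}^2\Big)\,du .
\end{equation}
The infimum is taken over continuous curves $\gamma:[s,t]\to M$ from $y$ to $x$ that are locally $H^1$ on $[s,t)$. With $\tau=t-s$, the reduced distance, the reduced volume density and the reduced volume are
\begin{equation}\label{eq:V}
\ell_p(q)=\frac{L_p(q)}{2\sqrt\tau},\qquad
v_p(q)=(4\pi\tau)^{-\frac n2}e^{-\ell_p(q)},\qquad
V_p(s)=\int_Mv_p(\cdot,s)\,dg_s .
\end{equation}

Let $K_p$ be the conjugate heat kernel based at $p$. Put $d\nu_{p;s}=K_p(\cdot,s)\,dg_s$ for $s<t$, and $\nu_{p;t}=\delta_x$. The pointed Nash entropy is
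\[
\cN_p(\tau)=-\int_M\log K_p(\cdot,t-\tau)\,d\nu_{p;t-\tau}-\frac n2\log(4\pi\tau)-\frac n2 .
\]
For measures on the time-$u$ slice, $W_1$ denotes the Wasserstein distance of $g_u$. Following \cite[Definition 1.2]{FL}, for $p=(x,t)$ and $p'=(x',t')$ we define
\begin{equation}\label{eq:dstar}
d^*(p,p')=\inf_{u\in I,\ u\le\min\{t,t'\}}
\max\Big\{\sqrt{\max\{t,t'\}-u},\ W_1(\nu_{p;u},\nu_{p';u})\Big\}.
\end{equation}
Parabolic neighborhoods and the curvature radius are two-sided in time:
\[
P(p,r)=B_t(x,r)\times\big([t-r^2,t+r^2]\cap I\big),\qquad
r_{\Rm}(p)=\sup\big\{r>0:\ |\Rm|\le r^{-2}\text{ on }P(p,r)\big\}.
\]

\subsection{Perelman's $\cL$-geometry}

\begin{Theorem}[{\cite[\S7.1 and Corollary 9.5]{P}; see also \cite{Y,MT}}]\label{thm:perelman}
Let $p=(x,t)$ and $s<t$.
\begin{enumerate}[(a)]
\item $L_p$ is locally Lipschitz, and the function $w(\cdot,u)=4(t-u)\ell_p(\cdot,u)-2n(t-u)$ satisfies $(\partial_u-\Delta)w\ge0$ in the barrier sense.
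\item $v_p\le K_p$.
\item There is an open set $\Omega\subset M$ of full measure such that, for $y\in\Omega$, the infimum $L_p(y,s)$ is attained by a unique curve $\gamma_y$, which depends smoothly on $y$. For $u\in(s,t)$, the map $G_u(y)=\gamma_y(u)$ satisfies
\[
(G_u)_*\big(v_p(\cdot,s)\,dg_s\big)\le v_p(\cdot,u)\,dg_u .
\]
\end{enumerate}
\end{Theorem}

Part (c) is the pointwise form of the monotonicity of $V_p$. Writing $d\mu=v_p(\cdot,s)\,dg_s$, we obtain from (b) and (c) that
\begin{equation}\label{eq:push}
(G_u)_*\mu\le\nu_{p;u}\qquad\text{for all }u\in[s,t).
\end{equation}
We also need the following local estimate of Cheng and Zhang.

\begin{Lemma}[{\cite[Corollary 3.2]{CZ}}]\label{lem:CZ}
There is an $\epsilon_n\in(0,1)$ for which the following is true. Let $p=(x,t)$ and $q=(y,s)$ satisfy $[s-\rho^2,s+\rho^2]\subset I$ and $\rho^2<t-s\le A$. Suppose that $|\Rm|\le\rho^{-2}$ on $P(q,\rho)$, and that $\ell_p(\cdot,s+\rho^2)\le D$ at some point of $B_{s+\rho^2}(y,\epsilon_n\rho)$. Then
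\[
|\ell_p|+|\nabla\ell_p|+|\partial_u\ell_p|\le C(n,\rho,A,D)\quad\text{almost everywhere on }P(q,\epsilon_n\rho).
\]
\end{Lemma}

\subsection{Heat kernel estimates}

\begin{Theorem}[{\cite[Lemma 2.7, \S3 and Theorem 7.2]{Bam20a}}]\label{thm:bamler}
Let $p=(x,t)$, $u<t$ and $\tau=t-u$.
\begin{enumerate}[(a)]
\item For any $p'$, the distance $W_1(\nu_{p;u},\nu_{p';u})$ is nondecreasing in $u$.
\item $\iint d_u^2\,d\nu_{p;u}\,d\nu_{p;u}\le H_n\tau$ for a dimensional constant $H_n$. Hence there is a point $x_0$ with $\int d_u^2(x_0,\cdot)\,d\nu_{p;u}\le H_n\tau$.
\item If $R\ge-A$, $\tau\le A$ and $\cN_p(\tau)\ge-Y$, then for any such $x_0$,
\[
K_p(y,u)\le C(n,A,Y)\,\tau^{-\frac n2}\exp\Big(-\frac{d_u^2(x_0,y)}{9\tau}\Big).
\]
\end{enumerate}
\end{Theorem}

Comparing (c) with $v_p\le K_p$ gives $d_u^2(x_0,y)\le9\tau(\ell_p(y,u)+C)$. Under the hypotheses of (c) we therefore have the following standard bound (cf.\ \cite{Bam20c}):
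\begin{equation}\label{eq:drift}
W_1(\nu_{p;u},\delta_y)\le C(n,A,Y)\sqrt{\tau\big(1+\max\{\ell_p(y,u),0\}\big)} .
\end{equation}

\subsection{Noncollapsed limits of Ricci flows}\label{sec:limits}

We use Bamler's theory in the formulation of Fang and Li. Fix $T,Y<\infty$. Let $(M^i,g^i_t)_{t\in[-T,0]}$ be pointed closed $n$-dimensional Ricci flows whose Nash entropies, at all points and scales, are at least $-Y$. Form $d_i^*$ by \eqref{eq:dstar} with $I=[-0.99T,0]$. On this interval $R\ge-50n/T$ by the maximum principle. Put $t_0=-0.98T$.

By \cite[Theorem 1.3]{FL}, a subsequence of the pointed spaces $(M^i\times[t_0,0],d_i^*)$ converges in the Gromov--Hausdorff sense, together with the time functions, to a space $(Z,d_Z,\ft)$. We call $Z$ a \emph{noncollapsed limit}, and we index the flows by the convergent subsequence. Balls of any fixed radius for $d_i^*$ are uniformly totally bounded; see also \cite[Theorem 9.11]{Bam20a}. Thus bounded sequences of points subconverge, and closed bounded subsets of $Z$ are compact.

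\begin{Theorem}[{\cite[Theorems 1.5 and 1.12, and \S5]{FL}}]\label{thm:FL}
The regular part $\cR\subset Z$ is an open set carrying a smooth Ricci flow space-time $(\cR,\ft,\partial_\ft,g)$, and the following hold.
\begin{enumerate}[(a)]
\item There are an exhaustion of $\cR$ by open sets $U_i$ and time-preserving open embeddings $\phi_i:U_i\to M^i\times[t_0,0]$ such that $\phi_i^*g^i\to g$ and $\phi_i^*\partial_t\to\partial_\ft$ locally smoothly.
\item Points $q_i$ converge to $q\in\cR$ if and only if $q_i\in\phi_i(U_i)$ for large $i$ and $\phi_i^{-1}(q_i)\to q$. Any limit of points $q_i$ with $\inf_ir_{\Rm}(q_i)>0$ lies in $\cR$.
\item If $p_i\to z$, then $K_{p_i}\circ\phi_i$ converges locally smoothly on $\cR\cap\{\ft<\ft(z)\}$ to a function $K_z$ that depends only on $z$. For $s\in(t_0,\ft(z))$, the measure $K_z\,dg_s$ is a probability measure on the slice $\cR_s$.
\item If $p_i\to z$, $D<\infty$ and $s>t_0$, then there are $C,\rho_0>0$, independent of $i$, such that for $\rho\le\rho_0$ the set
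\[
\{q:\ d_i^*(p_i,q)\le D,\ \ft(q)\ge s,\ r_{\Rm}(q)<\rho\}
\]
has space-time volume at most $C\rho^3$.
\end{enumerate}
\end{Theorem}

To obtain (d) in this form, cover the set by a bounded number of $d_i^*$-balls of a fixed small radius, and apply \cite[Theorem 1.12(b)]{FL} to the $i$-th flow. That theorem gives every exponent less than $4$.

\begin{Definition}\label{def:intrinsic}
Let $z\in Z$ and $t=\ft(z)$. Put
\[
\cR^z=\{q\in\cR:\ t_0<\ft(q)<t,\ K_z(q)>0\}.
\]
Let $q\in\cR^z$ and $s=\ft(q)$. An \emph{admissible curve} from $q$ to $z$ is a locally $H^1$ curve $\gamma:[s,t)\to\cR$ with
\[
\ft(\gamma(u))=u,\qquad \gamma(s)=q,\qquad \lim_{u\to t}d_Z(\gamma(u),z)=0 .
\]
Its length $\cL(\gamma)$ is defined as in \eqref{eq:L}, where $\gamma'$ is the spatial velocity $\frac{d\gamma}{du}-\partial_\ft$. We let $L_z(q)$ be the infimum of these lengths. We define $\ell_z$, $v_z$ and $V_z$ as in \eqref{eq:V}, integrating over the slice $\cR^z_s$.
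\end{Definition}

The existence of admissible curves of finite length is part of Theorem \ref{thm:main}.

\section{Base point estimates for the reduced distance}

Throughout this section, $(M^n,g_t)_{t\in I}$ is a closed Ricci flow with $R\ge-A$, where $A\ge1$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$ and $A$. Our first lemma is an integrated form of Perelman's bound $\min\ell\le n/2$.

\begin{Lemma}\label{lem:mean}
Let $p=(x,t)$, $s<t$ and $\tau=t-s$. Then
\[
\ell_p(\cdot,s)\ge-\frac{A\tau}3\qquad\text{and}\qquad\int_M\ell_p(\cdot,s)\,d\nu_{p;s}\le\frac n2 .
\]
Consequently, every Borel set $E$ with $\nu_{p;s}(E)\ge m>0$ contains a point $y$ with
\[
\ell_p(y,s)\le\frac1m\Big(\frac n2+\frac{A\tau}{3}\Big).
\]
\end{Lemma}

\begin{proof}
The lower bound follows from $R\ge-A$. Let $w$ be the supersolution in Theorem \ref{thm:perelman}(a). The maximum principle gives
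\[
\int_Mw(\cdot,s)\,d\nu_{x,u;s}\le w(x,u)\qquad\text{for }s<u<t .
\]
Testing \eqref{eq:L} with the constant curve at $x$ shows that $\limsup_{u\to t}w(x,u)\le0$. Letting $u\to t$, we get $\int w(\cdot,s)\,d\nu_{p;s}\le0$, which is the integral bound. For the last assertion, apply this bound to the nonnegative function $\ell_p+A\tau/3$.
\end{proof}

\begin{Lemma}\label{lem:TV}
Let $u_0<u_1\le\min\{\ft(p),\ft(p')\}$. For every Borel set $E\subset M$,
\[
|\nu_{p;u_0}(E)-\nu_{p';u_0}(E)|\le\frac{W_1(\nu_{p;u_1},\nu_{p';u_1})}{\sqrt{u_1-u_0}} .
\]
\end{Lemma}

\begin{proof}
For $u>u_0$, the function $h(y,u)=\nu_{y,u;u_0}(E)$ solves the heat equation and takes values in $[0,1]$. Since $(\partial_u-\Delta)|\nabla h|^2=-2|\nabla^2h|^2$, the function $h^2+2(u-u_0-\epsilon)|\nabla h|^2$ is a subsolution for $u\ge u_0+\epsilon$. Letting $\epsilon\to0$ gives $|\nabla h|(\cdot,u_1)\le(u_1-u_0)^{-1/2}$. Now use $\nu_{p;u_0}(E)=\int h(\cdot,u_1)\,d\nu_{p;u_1}$ and the same formula for $p'$.
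\end{proof}

The next proposition is the main estimate of the article.

\begin{Proposition}\label{prop:key}
Let $p=(x,t)$ and $s\in I$ satisfy $A^{-1}\le t-s\le A$, and put $d\mu=v_p(\cdot,s)\,dg_s$. Let $E\subset M$ be a Borel set with $m=\mu(E)>0$. If $d^*(p,p')<r\le cm$, then there is a point $y\in E$ with
\[
L_{p'}(y,s)\le L_p(y,s)+\frac{Cr}{m^2}.
\]
\end{Proposition}

\begin{proof}
Let $t'=\ft(p')$. By \eqref{eq:dstar} there is a time $u_1\le\min\{t,t'\}$ with
\[
\max\{t,t'\}-u_1<r^2,\qquad W_1(\nu_{p;u_1},\nu_{p';u_1})<r .
\]
Put $\rho=4r/m$ and $u_0=u_1-\rho^2$. Since $m\le1$, both $t-u_0$ and $t'-u_0$ lie in $[\rho^2,2\rho^2]$. We choose $c$ so small that $\rho\le1$ and $u_0>s$.

Let $\Omega$, $\gamma_y$ and $G_u$ be as in Theorem \ref{thm:perelman}(c). For $y\in\Omega$ set
\[
e_y(u)=R(\gamma_y(u),u)+A+|\gamma_y'(u)|^2\ge0,\qquad
J(y)=\int_s^{u_0}\frac{e_y(u)}{\sqrt{t-u}}\,du .
\]
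The quantity $J$ will control the effect of replacing the weight $\sqrt{t-u}$ by $\sqrt{t'-u}$.

\medskip
\noindent\textbf{Claim.} $\int_\Omega J\,d\mu\le C/\rho$.

\begin{proof}[Proof of the claim]
Let $0<\sigma\le t-s$. The restriction of $\gamma_y$ to $[t-\sigma,t]$ is minimizing, so
\[
\int_{t-\sigma}^t\sqrt{t-u}\,e_y(u)\,du
=2\sqrt\sigma\Big(\ell_p\big(G_{t-\sigma}(y),t-\sigma\big)+\frac{A\sigma}3\Big).
\]
The function $\ell_p(\cdot,t-\sigma)+A\sigma/3$ is nonnegative on all of $M$. By \eqref{eq:push} and Lemma \ref{lem:mean}, the $\mu$-integral of the displayed expression is therefore at most $C\sqrt\sigma$. Now split $[s,u_0]$ into the intervals on which $\sigma_j\le t-u\le\sigma_{j+1}$, where $\sigma_j=2^j(t-u_0)$. This gives
\[
\int_\Omega J\,d\mu\le C\sum_{j\ge0}\sigma_j^{-1}\sqrt{\sigma_{j+1}}\le\frac C\rho .\qedhere
\]
\end{proof}

By the claim and Markov's inequality, there is a compact set $E_1\subset E\cap\Omega$ such that
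\[
\mu(E_1)\ge\frac m2,\qquad J\le\frac C{m\rho}\quad\text{on }E_1 .
\]
Let $E_2=G_{u_0}(E_1)$. Then $\nu_{p;u_0}(E_2)\ge m/2$ by \eqref{eq:push}, and Lemma \ref{lem:TV} gives
\[
\nu_{p';u_0}(E_2)\ge\frac m2-\frac r\rho=\frac m4 .
\]
Applying Lemma \ref{lem:mean} at $p'$, we find $y\in E_1$ such that $q_0=(\gamma_y(u_0),u_0)$ satisfies $\ell_{p'}(q_0)\le C/m$. Hence
\begin{equation}\label{eq:join}
L_{p'}(q_0)\le C\rho/m .
\end{equation}

Follow $\gamma_y$ on $[s,u_0]$, and then a minimizer from $q_0$ to $p'$. Since
\[
\big|\sqrt{t'-u}-\sqrt{t-u}\big|\le \frac{r^2}{\sqrt{t-u}},
\]
this curve shows that
\begin{align*}
L_{p'}(y,s)&\le L_{p'}(q_0)+\int_s^{u_0}\sqrt{t'-u}\,(e_y-A)\,du\\
&\le L_{p'}(q_0)+\int_s^{u_0}\sqrt{t-u}\,(e_y-A)\,du+r^2\big(J(y)+2A^{3/2}\big)\\
&= L_{p'}(q_0)+L_p(y,s)-L_p(q_0)+r^2\big(J(y)+2A^{3/2}\big).
\end{align*}
Here $L_p(q_0)\ge-C\rho^3$ and $r^2J(y)\le Cr$. Together with \eqref{eq:join} and $\rho=4r/m$, this proves the proposition.
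\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Reduced volumes lie in $(0,1]$, so we may assume that $d^*(p,p')<r\le1$. Let $h=\max\{L_{p'}(\cdot,s)-L_p(\cdot,s),0\}$. For $\lambda\in(0,1]$, let $m=\mu(\{h>\lambda\})$. By Proposition \ref{prop:key}, either $m<r/c$ or $\lambda<Cr/m^2$. In both cases $m\le C\sqrt{r/\lambda}$. Integrating in $\lambda$ gives
\[
\int_M\min\{1,h\}\,d\mu\le C\sqrt r .
\]
Since $|\ft(p)-\ft(p')|<r^2$, at time $s$ we have $\log(v_{p'}/v_p)\ge-Cr^2(1+|\ell_p|)-Ch$. Therefore
\[
V_p(s)-V_{p'}(s)\le C\int_M\big(r^2(1+|\ell_p|)+\min\{1,h\}\big)\,d\mu\le C\sqrt r ,
\]
where we used $\mu\le\nu_{p;s}$ and Lemma \ref{lem:mean} to bound $\int|\ell_p|\,d\mu$. Exchange $p$ and $p'$, and let $r\searrow d^*(p,p')$.
\end{proof}

Near a regular end point, Proposition \ref{prop:key} becomes a pointwise estimate.

\begin{Definition}
Let $\rho,\kappa\in(0,1)$. A point $q=(y,s)$ is \emph{$(\rho,\kappa)$-visible} from $p=(x,t)$ if
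\begin{enumerate}[(a)]
\item $s-\rho^2\in I$ and $t-s\ge2\rho^2$;
\item $|\Rm|\le\rho^{-2}$ on $P(q,\rho)$, and $\Vol_{g_s}B_s(y,\rho)\ge\kappa$;
\item $\nu_{p;s+\rho^2}\big(B_{s+\rho^2}(y,\epsilon_n\rho)\big)\ge\kappa$.
\end{enumerate}
\end{Definition}

\begin{Corollary}\label{cor:pointwise}
Let $q=(y,s)$ be $(\rho,\kappa)$-visible from $p=(x,t)$, with $t-s\le A$. Then, for constants $c$ and $C$ depending only on $n,A,\rho,\kappa$:
\begin{enumerate}[(1)]
\item $|L_p|+|\nabla L_p|+|\partial_uL_p|\le C$ almost everywhere on $P(q,\epsilon_n\rho)$;
\item if $d^*(p,p')<c$, then $|L_p(q)-L_{p'}(q)|\le C\,d^*(p,p')^{\frac1{2n+1}}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) By Lemma \ref{lem:mean}, the ball in (c) contains a point at which $\ell_p\le C$. Apply Lemma \ref{lem:CZ}.

(2) Let $d^*(p,p')<r<c$. If $c$ is small, then $\ft(p')-s>\rho^2$, and by Lemma \ref{lem:TV} the ball in (c) has $\nu_{p';s+\rho^2}$-measure at least $\kappa-2r/\rho\ge\kappa/2$. Hence the proof of (1) applies to $p'$ as well.

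Put $\delta=r^{1/(2n+1)}$, which is less than $\epsilon_n\rho$ if $c$ is small, and let $E=B_s(y,\delta)$. By (1), (b) and volume comparison, $\mu(E)\ge\delta^n/C$. As $r=\delta^{2n+1}$, Proposition \ref{prop:key} applies for small $c$, with $A$ replaced by $\max\{A+1,\rho^{-2}\}$. Both $L_p(\cdot,s)$ and $L_{p'}(\cdot,s)$ vary by at most $C\delta$ on $E$. It follows that
\[
L_{p'}(q)\le L_p(q)+C\delta+Cr\delta^{-2n}= L_p(q)+2C\delta .
\]
The same argument works with $p$ and $p'$ exchanged. Finally let $r\searrow d^*(p,p')$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

We work in the setting of \S\ref{sec:limits}, with $p_i\to z$, $t_i=\ft(p_i)$ and $t=\ft(z)$. Fix $A\ge\max\{1,T,50n/T\}$, so that Section 3 applies to every flow in the sequence. We show that each subsequential limit of $L_{p_i}\circ\phi_i$ is equal to $L_z$.

\subsection{Subsequential limits and the upper bound}

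Let $q\in\cR^z$. The set $\cR^z$ is open and $K_z$ is positive on it. By Theorem \ref{thm:FL}(a) and (c), there are $\rho,\kappa>0$ such that $\phi_i(q)$ is $(\rho,\kappa)$-visible from $p_i$ for all large $i$. Corollary \ref{cor:pointwise}(1) then shows that the functions $L_{p_i}\circ\phi_i$ are uniformly bounded and uniformly Lipschitz near $q$. Hence every subsequence has a further subsequence along which
\begin{equation}\label{eq:sub}
L_{p_i}\circ\phi_i\longrightarrow L^*\quad\text{locally uniformly on }\cR^z,
\end{equation}
where $L^*$ is locally Lipschitz. We fix such a subsequence.

\begin{Proposition}\label{prop:upper}
$L^*\le L_z$ on $\cR^z$.
\end{Proposition}

\begin{proof}
Let $\gamma:[s,t)\to\cR$ be an admissible curve from $q$ to $z$. Fix $t'\in(s,t)$ close to $t$, and put $p_i'=\phi_i(\gamma(t'))$. Then $d_i^*(p_i,p_i')\to d_Z(z,\gamma(t'))$. The curve $\phi_i\circ\gamma|_{[s,t']}$ is a competitor for $L_{p_i'}(\phi_i(q))$. Corollary \ref{cor:pointwise}(2) and Theorem \ref{thm:FL}(a) give
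\[
L^*(q)\le\int_s^{t'}\sqrt{t'-u}\,\big(R+|\gamma'|^2\big)\,du+C\,d_Z\big(z,\gamma(t')\big)^{\frac1{2n+1}},
\]
where $C$ is independent of $t'$. Let $t'\to t$. The last term tends to zero. The integral tends to $\cL(\gamma)$, by monotone convergence applied to $R+A+|\gamma'|^2\ge0$.
\end{proof}

\subsection{Most minimizers avoid high curvature}

Fix $s\in(t_0,t)$ and $D<\infty$. Let $d\mu_i=v_{p_i}(\cdot,s)\,dg^i_s$, and let $\Omega_i$ and $\gamma_y$ be given by Theorem \ref{thm:perelman}(c) in the $i$-th flow. Set
\[
\Omega_i^D=\{y\in\Omega_i:\ L_{p_i}(y,s)\le D\},\qquad \widehat\gamma_y(u)=(\gamma_y(u),u).
\]
The constants below may depend on $s$, $D$ and the sequence, but not on $i$.

\begin{Lemma}\label{lem:confine}
For $y\in\Omega_i^D$ and $u\in[s,t_i)$,
\[
\int_s^u|\gamma_y'|^2\le C(t_i-u)^{-\frac12}\qquad\text{and}\qquad
d_i^*\big(p_i,\widehat\gamma_y(u)\big)\le C(t_i-u)^{\frac14}.
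\]
\end{Lemma}

\begin{proof}
The function $\sqrt{t_i-u}\,(R+A+|\gamma_y'|^2)$ is nonnegative, and its integral over $[s,t_i]$ is at most $D+A^{5/2}$. This gives the first inequality. It also gives $\ell_{p_i}(\widehat\gamma_y(u))\le C(t_i-u)^{-1/2}$. By \eqref{eq:drift},
\[
W_1(\nu_{p_i;u},\delta_{\gamma_y(u)})\le C(t_i-u)^{1/4}.
\]
The second inequality follows by using the time $u$ in \eqref{eq:dstar}.
\end{proof}

\begin{Proposition}\label{prop:avoid}
For all $\delta,\eta>0$ there is a $\rho>0$, independent of $i$, such that
\[
r_{\Rm}(\widehat\gamma_y(u))\ge\rho\qquad\text{for all }u\in[s,t_i-2\delta],
\]
for every $y\in\Omega_i^D$ outside a Borel set of $\mu_i$-measure at most $\eta$.
\end{Proposition}

\begin{proof}
Let $\rho_j=2^{-j}$ with $j$ large, so that in particular $\rho_j^2\le\delta$. Let $\chi_j$ be the indicator function of $\{r_{\Rm}<5\rho_j\}$, and define
\[
F_j(y)=\int_s^{t_i-\delta}\chi_j(\widehat\gamma_y(u))\,\big(\rho_j^{-2}+\rho_j^{-1}|\gamma_y'(u)|\big)\,du .
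\]
By Lemma \ref{lem:confine}, the curves stay within bounded $d_i^*$-distance of $p_i$. By Theorem \ref{thm:bamler}(c), $K_{p_i}\le C(\delta)$ up to time $t_i-\delta$. Hence \eqref{eq:push} and Theorem \ref{thm:FL}(d) give
\[
\int_{\Omega_i^D}\int_s^{t_i-\delta}\chi_j(\widehat\gamma_y(u))\,du\,d\mu_i(y)\le C(\delta)\rho_j^3 .
\]
The Cauchy--Schwarz inequality and the energy bound in Lemma \ref{lem:confine} now yield
\begin{equation}\label{eq:Fj}
\int_{\Omega_i^D}F_j\,d\mu_i\le C(\delta)\big(\rho_j+\rho_j^{1/2}\big).
\end{equation}
Choose $\theta=\theta(n)\in(0,1)$ so that, wherever $|\Rm|\le r^{-2}$, lengths change by a factor of at most $4/3$ in time $\theta r^2$.

\medskip
\noindent\textbf{Claim.} \emph{If $\rho_j/2<r_{\Rm}(\widehat\gamma_y(u_1))\le\rho_j$ for some $u_1\in[s,t_i-2\delta]$, then $F_j(y)\ge\theta/4$.}

\begin{proof}[Proof of the claim]
Write $x_1=\gamma_y(u_1)$ and $r=r_{\Rm}(x_1,u_1)$, and let
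\[
Q=B_{u_1}(x_1,r)\times[u_1,u_1+\theta r^2].
\]
We first check that $r_{\Rm}\le4r$ on $Q$. If $r_{\Rm}(x_2,u_2)>4r$ for some $(x_2,u_2)\in Q$, then the choice of $\theta$ gives
\[
B_{u_1}(x_1,2r)\subset B_{u_1}(x_2,3r)\subset B_{u_2}(x_2,4r).
\]
Thus $P((x_1,u_1),2r)\subset P((x_2,u_2),4r)$, and so $r_{\Rm}(x_1,u_1)\ge2r$. This is a contradiction.

It follows that $\chi_j=1$ on $Q$. If $\widehat\gamma_y$ stays in $Q$ from time $u_1$ to time $u_1+\theta r^2$, then $F_j(y)\ge\theta r^2\rho_j^{-2}\ge\theta/4$. Otherwise it covers a length of at least $3r/4$ before leaving $Q$, and $F_j(y)\ge3r/(4\rho_j)\ge3/8$.
\end{proof}

By \eqref{eq:Fj}, the set $\bigcup_{j\ge j_0}\{F_j\ge\theta/4\}$ has $\mu_i$-measure at most $C(\delta)2^{-j_0/2}$. This is less than $\eta$ if $j_0$ is large. By the claim, $\rho=\rho_{j_0}$ has the required property outside this set.
\end{proof}

\subsection{Minimizers in the limit}

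\begin{Proposition}\label{prop:lower}
Let $s\in(t_0,t)$. For almost every $q\in\cR^z_s$ there is an admissible curve $\gamma$ from $q$ to $z$ with $\cL(\gamma)\le L^*(q)$.
\end{Proposition}

\begin{proof}
Let $E\subset\cR^z_s$ be compact and let $\eta>0$. By \eqref{eq:sub}, there is a $D$ such that $L_{p_i}\le D$ on $\phi_i(E)$ for large $i$. In particular, $v_{p_i}$ has a uniform positive lower bound there.

For each $k\ge1$, apply Proposition \ref{prop:avoid} with the parameters $1/k$ and $2^{-k}\eta$, and call the resulting radius $r_k$. Let $E_i$ be the set of $q\in E$ such that $\phi_i(q)$ lies in $\Omega_i^D$ and in none of the exceptional sets. Then $\Vol(E\setminus E_i)\le C\eta$ for large $i$, with $C$ independent of $\eta$. By Fatou's lemma, every $q\in E$ outside a set of volume at most $C\eta$ belongs to infinitely many $E_i$. Since $E$ and $\eta$ are arbitrary, it suffices to treat such a point $q$.

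Pass to the indices with $q\in E_i$, and let $\widehat\gamma_i$ be the space-time minimizer from $\phi_i(q)$ to $p_i$. Fix $b\in(s,t)$ and choose $k$ with $b<t-2/k$. For large $i$, the arcs $\widehat\gamma_i([s,b])$ lie within bounded distance of $p_i$, and $r_{\Rm}\ge r_k$ on them. The set of subsequential limits of their points is closed and bounded in $Z$, hence compact. By Theorem \ref{thm:FL}(b) it lies in $\cR$. Let $\mathcal K\subset\cR$ be a compact neighborhood of this set. Then
\[
\widehat\gamma_i([s,b])\subset\phi_i(\mathcal K)\qquad\text{for large }i .
\]
Indeed, points of the arcs outside $\phi_i(\mathcal K)$ would subconverge to an interior point of $\mathcal K$, contradicting Theorem \ref{thm:FL}(b).

By Lemma \ref{lem:confine} and Theorem \ref{thm:FL}(a), the curves $\phi_i^{-1}\circ\widehat\gamma_i|_{[s,b]}$ are bounded in $H^1$. A diagonal subsequence converges, uniformly and weakly in $H^1$ on every $[s,b]$, to a time-preserving curve $\gamma:[s,t)\to\cR$ with $\gamma(s)=q$. Lemma \ref{lem:confine} also gives
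\[
d_Z(z,\gamma(u))\le C(t-u)^{1/4},
\]
so $\gamma$ is admissible. By weak lower semicontinuity, and since $R+A\ge0$, for every $b$ we have
\[
\int_s^b\sqrt{t-u}\,\big(R+A+|\gamma'|^2\big)\,du
\le\lim_{i\to\infty}\Big(L_{p_i}(\phi_i(q))+\tfrac23A(t_i-s)^{3/2}\Big).
\]
Letting $b\to t$ gives $\cL(\gamma)\le L^*(q)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:upper} and \ref{prop:lower}, at almost every point of every slice $\cR^z_s$ we have $L_z=L^*$, and the infimum is attained. This proves (2).

Now let $q\in\cR^z_s$ be arbitrary. For small $h>0$, flow $q$ along $\partial_\ft$ for time $h$. Within distance $h$ of the resulting point, choose $q_h\in\cR^z_{s+h}$ with $L_z(q_h)=L^*(q_h)$. We can join $q$ to $q_h$ in $\cR$ by a time-preserving curve of speed at most $2$. Therefore
\[
L_z(q)\le L_z(q_h)+Ch=L^*(q_h)+Ch .
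\]
Letting $h\to0$ gives $L_z(q)\le L^*(q)$. Hence $L_z=L^*$ on all of $\cR^z$. Since $L_z$ does not depend on the subsequence in \eqref{eq:sub}, the whole sequence converges. This proves (1).

For (3), let $E\subset\cR^z_s$ be compact. Since $v_{p_i}\le K_{p_i}$,
\[
0\le V_{p_i}(s)-\int_{\phi_i(E)}v_{p_i}\,dg^i_s\le1-\int_{\phi_i(E)}K_{p_i}\,dg^i_s .
\]
The two integrals converge to $\int_Ev_z\,dg_s$ and $\int_EK_z\,dg_s$, respectively. As $E$ exhausts $\cR^z_s$, the first of these tends to $V_z(s)$, and the second tends to $1$ by Theorem \ref{thm:FL}(c). Thus $V_{p_i}(s)\to V_z(s)$. Monotonicity and the bound $V_z\le1$ pass to the limit, and $V_z>0$ because $L_z$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
The scalar curvature is bounded below on $M\times[0,T)$. So is the Nash entropy, by Perelman's monotonicity formula.

(1) For $\ft(q)<u<\ft(p_i)$ we have
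\[
K_{p_i}(q)=\int_MK_{x,u}(q)\,d\nu_{p_i;u}(x).
\]
Hence, on each compact subset of $M\times(0,T)$ and for large $i$, the functions $K_{p_i}$ have uniform derivative bounds and a uniform positive lower bound. In particular, each $q\in M\times(0,T)$ is visible from $p_i$ for large $i$, with constants independent of $i$. By Corollary \ref{cor:pointwise}(1), both $(K_{p_i})$ and $(\ell_{p_i})$ are precompact for locally uniform convergence.

It therefore suffices to consider two sequences $p_i$ and $p_i'$, with times tending to $T$, such that
\[
(K_{p_i},\ell_{p_i})\to(K,\ell),\qquad(K_{p_i'},\ell_{p_i'})\to(K',\ell'),
\]
and to prove that $K=K'$ if and only if $\ell=\ell'$.

Suppose that $K=K'$. Then $W_1(\nu_{p_i;u},\nu_{p_i';u})\to0$ for every $u\in(0,T)$, and so $d^*(p_i,p_i')\to0$. Corollary \ref{cor:pointwise}(2) gives $\ell=\ell'$.

Conversely, suppose that $\ell=\ell'$. Put $d\nu_s=K\,dg_s$, $d\nu_s'=K'\,dg_s$ and
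\[
d\mu_s=(4\pi(T-s))^{-\frac n2}e^{-\ell}\,dg_s .
\]
By Theorem \ref{thm:perelman}, $\mu_s\le\nu_s$ and $\mu_s\le\nu_s'$. Moreover, $\mu_s(M)\ge m:=\mu_{T/2}(M)>0$ for $s\ge T/2$. Let $\bar\mu_s=\mu_s/\mu_s(M)$. By Theorem \ref{thm:bamler}(b),
\[
W_1(\nu_s,\bar\mu_s)\le\iint d_s\,d\nu_s\,d\bar\mu_s\le\frac1m\iint d_s\,d\nu_s\,d\nu_s\le\frac{\sqrt{H_n(T-s)}}m ,
\]
and the same bound holds for $\nu'_s$. Thus $W_1(\nu_s,\nu_s')\to0$ as $s\to T$. This distance is nondecreasing in $s$ by Theorem \ref{thm:bamler}(a), so it vanishes identically. Hence $K=K'$.

(2) We may assume that $a\ge1$. Let $s_j=(1-2^{-j})T$. For $t\in(s_j,s_{j+1}]$, the constant curve at $x$ gives $\ell_{x,t}(x,s_j)\le C2^{(a-1)j}$. By \eqref{eq:drift} and Theorem \ref{thm:bamler}(a),
\[
W_1(\nu_{x,t;s},\nu_{x,s_j;s})\le C2^{-(2-a)j/2}\qquad\text{for all }s\le s_j .
\]
These bounds are summable in $j$. For each fixed $s$, the measures $\nu_{x,t;s}$ therefore converge as $t\to T$. By precompactness, $K_{x,t}$ converges locally uniformly, and the assertion follows from (1).
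\end{proof}

\end{document}
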